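\documentclass{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathbb{A}}}
\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\oo}{{\mathbb{O}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\Bh}{{\widehat{\mathbb{B}}}}
\newcommand{\mr}{{\mathcal{M}}}
\newcommand{\Sc}{{\mathcal{S}}}
\newcommand{\Jc}{{\mathcal{J}}}
\newcommand{\Lie}{{\mathcal{L}}}
\newcommand{\Pick}{{\mathbb{P}}}

\title{\bf A sharp Schwarz-Pick lemma for slice regular functions over quaternions and octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}

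\begin{document}
\maketitle

\begin{abstract}
Bisi and Stoppato proved a Schwarz-Pick lemma for the slice regular self-maps of the quaternionic unit ball, expressed through regular quotients. We prove a pointwise version that is necessary and sufficient and that also holds over the octonions. It yields, over both algebras, the exact amount by which a slice regular self-map can expand the Poincar\'e distance between two given points, and the optimal bound on its differential in every direction. We then pass from two points to any finite number and solve the octonionic Nevanlinna-Pick problem.
\end{abstract}


\section{Introduction}

Holomorphic self-maps of the unit disc $\Delta\subset\cc$ do not increase the Poincar\'e distance $\delta$, which is given by
\begin{equation}\label{poincare}
\tanh\delta(s,t)=\rho(s,t)=\frac{|t-s|}{|1-\bar st|}.
\end{equation}
In the form due to Pick \cite{pick}, this is the only constraint on their values at two points.

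\begin{theorem}
Let $z,w,s,t\in\Delta$, with $z\neq w$. A holomorphic $f:\Delta\to\Delta$ with $f(z)=s$ and $f(w)=t$ exists if and only if $\rho(s,t)\leq\rho(z,w)$. In case of equality, $f$ is unique and it is a M\"obius transformation.
\end{theorem}

We study the same question in the open unit ball $\B$ of $\A$, where $\A$ is either the algebra $\hh$ of quaternions or the algebra $\oo$ of octonions. Formula \eqref{poincare} defines the Poincar\'e distance of $\B$, too. The functions we consider were introduced by Gentili and Struppa \cite{advances,cayley}.

\begin{definition}
Let $\s=\{I\in\A\ |\ I^2=-1\}$ and $\cc_I=\rr+\rr I$. A function $f:\B\to\A$ is \emph{(slice) regular} if each restriction $f_{|_{\B\cap\cc_I}}$ is of class $C^1$ and satisfies $(\partial_x+I\partial_y)f(x+yI)=0$.
\end{definition}

By the cited works, these functions are the power series $\sum_{k\geq0}q^ka_k$ converging in $\B$. Convolution of coefficients defines their regular product $*$, and $f^{-*}$ is the reciprocal for this product. At real points, both operations are the pointwise ones. The Cullen derivative is $\partial_cf=\partial_xf$, and the spherical derivative at $q\notin\rr$ is $\partial_sf(q)=(q-\bar q)^{-1}(f(q)-f(\bar q))$. As in \cite{moebius}, the \emph{regular M\"obius transformations} of $\B$ are the functions $\mr_p*u$, where $p\in\B$, $u\in\partial\B$ and
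$$\mr_p(q)=(1-q\bar p)^{-*}*(q-p).$$
The main theorem of Bisi and Stoppato \cite{BS} consists of the following inequalities, and of the bounds on $\partial_c\tilde f(p)$ and $\partial_s\tilde f(p)$ that they imply.

\begin{theorem}\label{BSthm}
Let $\A=\hh$, let $f:\B\to\B$ be regular and let $p\in\B$. The function $\tilde f=(f-f(p))*(1-\overline{f(p)}*f)^{-*}$ satisfies
\begin{equation}\label{BSeq}
|\tilde f(q)|\leq|\mr_p(q)|,\qquad |(q-p)^{-*}*\tilde f(q)|\leq|(1-q\bar p)^{-*}|
\end{equation}
in $\B$. Equalities hold if $f$ is a regular M\"obius transformation. Otherwise the inequalities are strict, apart from the first one at $p$.
\end{theorem}

Alpay, Bolotnikov, Colombo and Sabadini \cite{ABCS} recovered the lemma from a quaternionic Nevanlinna-Pick theorem: a regular $f:\B\to\overline\B$ with $f(p_j)=s_j$ for $1\leq j\leq N$ exists if and only if
\begin{equation}\label{ABCSmatrix}
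\Big[\sum_{k\geq0}p_j^k(1-s_j\bar s_l)\bar p_l^k\Big]_{j,l=1}^N
\end{equation}
is positive semidefinite. They also settled uniqueness and described all solutions. Variants of theorem \ref{BSthm} for non-injective maps are proven in \cite{landau}. A multipoint version, with an interpolation algorithm for real nodes, is due to Bisi and Cordella \cite{BC}.

Two questions are left open by these works. The first concerns the Poincar\'e distance itself. Even regular M\"obius transformations can expand it \cite{volumeindam}, and they can violate the classical bound on the derivative \cite{XR}. The optimal substitute is known when $f(p)=0$, where it is the metric studied by Arcozzi and Sarfatti \cite{AS}. What is it in general? The second question concerns the octonions. The quaternionic proofs rely on the formula $f*g(q)=f(q)g(f(q)^{-1}qf(q))$, which fails over $\oo$: a zero of $f$ need not even be a zero of $f*g$, see \cite{camshaft}. Wang \cite{wang} discusses this obstacle and proves a boundary Schwarz lemma over $\oo$, but we know of no octonionic counterpart of theorem \ref{BSthm} or of \cite{ABCS}.

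We answer both questions. Given $p=x+yI$ and $q=x'+y'J$ in $\B$, with $y,y'\geq0$ and $I,J\in\s$, we always set $z=x+iy$, $w=x'+iy'$ and
\begin{equation}\label{ab}
a=\rho(z,w),\qquad b=\rho(\bar z,w),\qquad \cos2\alpha=\langle I,J\rangle,\quad 0\leq\alpha\leq\tfrac\pi2.
\end{equation}
Thus $a\leq b$. If $p$ or $q$ is real then $a=b$, and its imaginary unit may be chosen at will. For $s\in\B$, let
$$\Phi_s(t)=(t-s)(1-\bar st)^{-1}$$
be the hyperbolic translation of $\B$ taking $s$ to $0$. Its differential at $t$ is a positive multiple of a rotation $R_{s,t}$, which is written down in \eqref{rotation}. Our main result is proven in section \ref{secmain}.

\begin{theorem}[Schwarz-Pick lemma]\label{main}
Let $\A$ be $\hh$ or $\oo$, let $p,q,s,t\in\B$ with $p\neq q$, and set $J'v=R_{s,t}(J(R_{s,t}^{-1}v))$. A regular $f:\B\to\B$ with $f(p)=s$ and $f(q)=t$ exists if and only if
\begin{equation}\label{maineq}
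4\langle\Phi_s(t),v\rangle^2\leq a^2|Iv+J'v|^2+b^2|Iv-J'v|^2\qquad\text{for all }v\in\A.
\end{equation}
When $f$ exists, the following are equivalent: equality holds for some $v\neq0$; $f$ is unique; $f$ is a regular M\"obius transformation.
\end{theorem}

Over $\hh$, this is a geometric form of the two-point case of \cite{ABCS}. Over $\oo$ it is not: positivity of \eqref{ABCSmatrix} is not even necessary there (remark \ref{naive}). Our proof also shows that theorem \ref{BSthm}, as stated above, is true over $\oo$.

In section \ref{secappl} we find all possible values of $\delta(f(p),f(q))$, and the largest possible value of $|df_p(v)|$, when $f(p)$ is prescribed. To our knowledge, these estimates are new over $\hh$ as well. Letting $f(p)$ vary, we obtain the next statement.

\begin{theorem}\label{metric}
Let $p\neq q$ in $\B$, let $v\in\A$ and let $\kappa=\frac{b^2-a^2}{1-a^2}$. As $f$ ranges over the regular self-maps of $\B$,
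\begin{equation}\label{supdiff}
\sup_f\frac{|df_p(v)|}{1-|f(p)|^2}=\frac{|1-p^2|\,|v|+|pv-vp|}{(1-|p|^2)^2}
\end{equation}
and
\begin{equation}\label{supdist}
\sup_f\,\sinh\delta(f(p),f(q))=
\begin{cases}
\dfrac{\sqrt{1-\kappa}\,\sinh\delta(p,q)+\kappa\sin\alpha\cos\alpha}{1-\kappa\cos^2\alpha}&\text{if }\cos\alpha\geq b,\\[2ex]
\sinh\delta(\bar z,w)&\text{if }\cos\alpha<b.
\end{cases}
\end{equation}
In particular, the best bound on the norm of $df_p$ with respect to the Poincar\'e metric is $e^{\delta(p,\bar p)}$.
\end{theorem}

Section \ref{secNP} treats arbitrary finite sets of nodes. We construct from the data a complex Hermitian matrix $\Pick$ with the following property, and we describe all solutions by a Schur algorithm.

\begin{theorem}\label{NPintro}
Let $p_1,\ldots,p_N\in\B$ be distinct and let $s_1,\ldots,s_N\in\A$. Assume that the data are consistent (a linear condition, which is necessary, and which is void unless three nodes lie on one sphere $x+y\s$). A regular $f:\B\to\overline\B$ with $f(p_j)=s_j$ for all $j$ exists if and only if the matrix $\Pick$ in \eqref{pickmatrix} is positive semidefinite. In that case, $f$ is unique if and only if $\Pick$ is singular.
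\end{theorem}

The proofs follow the classical scheme of Schur and Nevanlinna: move a value to the origin, then divide by a Blaschke factor. Over $\oo$, these steps turn left multiplication by an imaginary unit into a more general orthogonal complex structure. We therefore evaluate regular functions at all such structures, which turns out not to increase their supremum. Orthogonal complex structures have been linked to slice regularity in \cite{GSS,GPS,mongodi}, and complex structures are used in place of imaginary units in \cite{DRS}.


\section{Stem functions and M\"obius transformations of $\B$}\label{secprel}

This section sets up the two operations just mentioned. Let $n=\dim_\rr\A$ and let $\A_\cc=\A+i\A$ be the complexification of $\A$, where $i$ is a new central unit. We write $(u+iv)^\sharp=u-iv$. The scalar product of $\A$ has a complex bilinear extension $X\cdot Y$ and a Hermitian extension, with norm $|X|$. The corresponding transpose and adjoint of an operator $T$ are denoted by $T^\top$ and $T^\dagger$. Operators on $\A$ are extended to $\A_\cc$ by complex linearity, and products of operators are always compositions. If $L_X$ is left multiplication by $X$, then polarizing $|uv|=|u||v|$ gives
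\begin{equation}\label{clifford}
L_X^\top L_Y+L_Y^\top L_X=L_XL_Y^\top+L_YL_X^\top=2\,X\cdot Y.
\end{equation}
We recall that, by Artin's theorem, any two elements of $\A$ generate an associative subalgebra.

The \emph{stem function} \cite{GP} of $f(q)=\sum q^ka_k$ is $F(\zeta)=\sum\zeta^ka_k$. Stem functions are exactly the holomorphic maps $F:\Delta\to\A_\cc$ with $F(\bar\zeta)=F(\zeta)^\sharp$. Those of $f,g,h$ will be denoted by $F,G,H$.

\begin{definition}
Let $\Jc$ be the set of orthogonal operators $I$ on $\A$ with $I^2=-1$. For $I\in\Jc$, define $\pi_I:\A_\cc\to\A$ by $\pi_I(u+iv)=u+Iv$. Let $\Bh$ be the set of operators $P=x+yI$ with $I\in\Jc$, $y\geq0$ and $z=x+iy\in\Delta$. We say that $P$ \emph{lies over} $z$ and, for regular $f$, we set
$$f(P)=\sum_{k\geq0}P^ka_k=\pi_IF(z).$$
\end{definition}

The last equality holds because $\pi_I(iX)=I\pi_IX$. Identifying $p$ with $L_p$, we have $\s\subset\Jc$ and $\B\subset\Bh$, and $f(p)$ keeps its meaning by Artin's theorem. The kernel of $\pi_I$ is the complex subspace
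$$W_I=\{v+iIv\ |\ v\in\A\},$$
on which $I$ acts as $-i$. We have $W_I^\sharp=W_{-I}$, $\A_\cc=W_I\oplus W_{-I}$ and $RW_I=W_{RIR^{-1}}$ for orthogonal $R$. Moreover, $W_I\cap W_J=0$ if and only if $I-J$ is invertible, as is the case for distinct $I,J\in\s$.

\begin{remark}\label{isotropic}
The spaces $W_I$ are exactly the complex subspaces of dimension $n/2$ on which $X\cdot X$ vanishes. Indeed, the form clearly vanishes on $W_I$. Conversely, on such a subspace the map $u+iv\mapsto u$ is injective, so the subspace equals $\{v+iIv\ |\ v\in\A\}$ for some operator $I$. Invariance under $i$ gives $I^2=-1$, and $X\cdot X=0$ gives $|Iv|=|v|$.
\end{remark}

Let $\|X\|$ denote the operator norm of $L_X$. The next lemma identifies it with the classical Lie norm, so that $\Lie=\{X\in\A_\cc\ |\ \|X\|<1\}$ is the Lie ball.

\begin{lemma}\label{norm}
Up to a unimodular complex factor, each $X\in\A_\cc$ has the form $\sigma\xi+i\tau\eta$ with $\sigma,\tau\geq0$ and $\xi,\eta\in\A$ orthonormal. The singular values of $L_X$ are $\sigma+\tau$ and $|\sigma-\tau|$, each repeated $n/2$ times, and
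$$\|X\|=\sigma+\tau=\max_{I\in\s}|\pi_IX|=\max_{I\in\Jc}|\pi_IX|.$$
\end{lemma}

\begin{proof}
A unimodular factor affects neither the singular values nor $|\pi_IX|$. Choosing it so that $X\cdot X$ is real gives the stated form. By \eqref{clifford}, $L_X^\dagger L_X=\sigma^2+\tau^2+2i\sigma\tau L_\xi^\top L_\eta$, where $L_\xi^\top L_\eta$ is real, orthogonal and skew-symmetric. This yields the singular values. Finally, $|\sigma\xi+\tau I\eta|\leq\sigma+\tau$ for all $I\in\Jc$, with equality for $I=\xi\bar\eta\in\s$.
\end{proof}

Let $\Sc$ be the class of regular functions $\B\to\overline\B$. By the lemma, $f\in\Sc$ if and only if $\|F\|\leq1$, and then $|f|\leq1$ on the whole of $\Bh$.

\begin{remark}\label{maximum}
If $f\in\Sc$, then either $F(\Delta)\subseteq\Lie$ or $f$ is a unimodular constant. Indeed, if $u=\pi_IF(z)$ has modulus $1$, then the harmonic function $\langle\pi_IF,u\rangle$ attains its maximum $1$ at $z$. Hence $\pi_IF\equiv u$, so that $f=u$ on $(-1,1)$.
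\end{remark}

We now extend the translations $\Phi_s$ to $\Lie$. Computing in the subalgebra generated by $s$ and $t$, we find $\Phi_s(t)=\Xi_s(t)/\chi_s(t)$, where
$$\Xi_s(X)=(1-|s|^2)X-(1-2s\cdot X+X\cdot X)s,\qquad \chi_s(X)=1-2s\cdot X+|s|^2X\cdot X.$$
These expressions involve only the scalar product. Therefore, if a plane $E$ through $0,s,t$ is identified with $\cc$ by a linear isometry, $\Phi_s$ acts on $E$ as the complex map $\zeta\mapsto(\zeta-s)/(1-\bar s\zeta)$. Differentiating along $E$ and $E^\perp$, we get $(d\Phi_s)_t=\frac{1-|s|^2}{\chi_s(t)}R_{s,t}$, with
\begin{equation}\label{rotation}
R_{s,t}=e^{-2i\arg(1-\bar st)}\ \text{ on }E\cong\cc,\qquad R_{s,t}=1\ \text{ on }E^\perp.
\end{equation}
In particular, $R_{s,s}=1$. The first assertion of the next lemma is classical.

\begin{lemma}\label{translation}
For $s\in\B$, the map $\Phi_s=\Xi_s/\chi_s$ is a biholomorphism of $\Lie$ that commutes with $\sharp$ and has inverse $\Phi_{-s}$. If $X\in\Lie$, $t\in\B$, $J\in\Jc$ and $J'=R_{s,t}JR_{s,t}^{-1}$, then
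$$\pi_JX=t\iff\pi_{J'}\Phi_s(X)=\Phi_s(t).$$
When this holds, $(d\Phi_s)_X$ maps $W_J$ onto $W_{J'}$.
\end{lemma}

\begin{proof}
By \eqref{clifford},
$$(1-L_s^\top L_X)(1-L_X^\top L_s)=\chi_s(X),\qquad(L_X-L_s)(1-L_X^\top L_s)=L_{\Xi_s(X)}.$$
For $X\in\Lie$, both factors in the first product are invertible. Hence $\chi_s(X)\neq0$ and $L_{\Phi_s(X)}=(L_X-L_s)(1-L_s^\top L_X)^{-1}$. This operator is a strict contraction, because
$$|Y-L_s^\top L_XY|^2-|L_XY-L_sY|^2=(1-|s|^2)(|Y|^2-|L_XY|^2)>0$$
for $Y\neq0$. Thus $\Phi_s(\Lie)\subseteq\Lie$, and $\Phi_s$ clearly commutes with $\sharp$. The identity $\Phi_{-s}\circ\Phi_s=id$ extends from $\B$ to $\Lie$ by holomorphy.

Suppose $\pi_JX=t$, that is, $X=t+Y$ with $Y\in W_J$. By remark \ref{isotropic}, both $\Xi_s$ and $\chi_s$ are affine on $t+W_J$. Consequently,
$$\Phi_s(t+Y)-\Phi_s(t)=\frac{\chi_s(t)}{\chi_s(t+Y)}(d\Phi_s)_tY=\frac{1-|s|^2}{\chi_s(t+Y)}R_{s,t}Y\in W_{J'}.$$
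This proves the direct implication and, on differentiating in $Y$, the last assertion. For the converse implication, apply the direct one to $\Phi_{-s}$, whose rotation at $\Phi_s(t)$ is $R_{s,t}^{-1}$ by the chain rule.
\end{proof}

The second operation is multiplication by a Blaschke factor. For $I\in\Jc$ and $\mu,\nu\in\cc$, the operator
$$[\mu,\nu]_I=\mu\,\frac{1-iI}2+\nu\,\frac{1+iI}2$$
acts as $\mu$ on $W_{-I}$ and as $\nu$ on $W_I$, and its transpose is $[\nu,\mu]_I$. Let $m_z(\zeta)=(\zeta-z)/(1-\bar z\zeta)$. For $P=x+yI\in\Bh$ over $z$, we set
$$B_P(\zeta)=(1-\zeta P^\top)^{-1}(\zeta-P)=[m_z(\zeta),m_{\bar z}(\zeta)]_I.$$
Then
\begin{equation}\label{conformal}
B_P^\top=B_{P^\top},\qquad B_P^\top B_P=B_PB_P^\top=m_zm_{\bar z}.
\end{equation}
For $p\in\B$, the stem function of $\mr_p*h$ is $B_pH$, as one checks on $(-1,1)$.

\begin{lemma}\label{division}
Let $P\in\Bh$. A regular function $g$ satisfies $g(P)=0$ if and only if $G=B_PH$ for some stem function $H$. Moreover, $\sup_\Delta\|B_PH\|=\sup_\Delta\|H\|$ for every stem function $H$.
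\end{lemma}

\begin{proof}
The equality $g(P)=0$ means $G(z)\in W_I$, which is equivalent to $G(\bar z)\in W_{-I}$. In other words, the component of $G$ along $W_{-I}$ vanishes at $z$ and the component along $W_I$ vanishes at $\bar z$. This is the condition for $B_P^{-1}G$ to be holomorphic. Since $B_P$ is real on $(-1,1)$, the first assertion follows.

For $|\zeta|=1$ we have $B_P(\zeta)=[\lambda e^{i\theta},\lambda e^{-i\theta}]_I=\lambda e^{\theta I}$, with $|\lambda|=1$ and $\theta\in\rr$. As $e^{\theta I}$ is a rotation of $\A$, this operator preserves $\|\cdot\|$ by lemma \ref{norm}. Hence the norms of $B_P(\zeta)^{\pm1}$ on $(\A_\cc,\|\cdot\|)$ tend to $1$ uniformly as $|\zeta|\to1$. The maximum principle, applied to $H$ and to $B_PH$, gives the second assertion.
\end{proof}

Regular M\"obius transformations can be recognized on the real axis.

\begin{lemma}\label{geodesic}
A regular $f:\B\to\B$ is a regular M\"obius transformation if and only if its restriction to $(-1,1)$ preserves $\delta$. This is the case when $F=B_Pu$, with $P\in\Bh$ and $u\in\partial\B$.
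\end{lemma}

\begin{proof}
Identify the plane with orthonormal basis $u,Iu$ with $\cc$. On $(-1,1)$, the function $B_Pu$ takes values in this plane and equals $m_z$, so it preserves $\delta$. This applies in particular to $\mr_p*u$.

Conversely, suppose that $f$ maps $(-1,1)$ isometrically onto a geodesic of $\B$. The geodesic lies in a plane through $0$, which we identify with $\cc$. There, $f=\lambda m_c$ on $(-1,1)$, for some $\lambda\in\partial\Delta$ and $c\in\Delta$. Let $u,u'\in\A$ correspond to $\lambda,i\lambda$, and let $K=u'\bar u\in\s$. Then $Ku=u'$, so $f=\mr_p*u$ with $p=Re(c)+Im(c)K$.
\end{proof}


\section{The sharp Schwarz-Pick lemma}\label{secmain}

We first describe the functions that take a prescribed value at one point.

\begin{proposition}\label{onepoint}
Let $P\in\Bh$ and $s\in\B$. The formula
\begin{equation}\label{schur}
F=\Phi_{-s}(B_PH)
\end{equation}
defines a bijection $h\mapsto f$ from $\Sc$ onto $\{f\in\Sc\ |\ f(P)=s\}$. The function $f$ is a regular M\"obius transformation if and only if $h$ is a unimodular constant.
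\end{proposition}

\begin{proof}
By remark \ref{maximum}, lemma \ref{translation} and the equality $R_{s,s}=1$, setting $G=\Phi_s(F)$ matches the functions $f\in\Sc$ such that $f(P)=s$ with the functions $g\in\Sc$ such that $g(P)=0$. By lemma \ref{division}, the latter are given by $G=B_PH$ with $h\in\Sc$.

Since $\Phi_s$ preserves $\delta$, lemma \ref{geodesic} shows that $f$ is a regular M\"obius transformation if and only if $g$ is, and that this happens when $h$ is a unimodular constant. Conversely, let $B_PH=B_pu$, where $|u|=1$ and $p\in\B$ lies over $c$. By \eqref{conformal}, $m_zm_{\bar z}\,H\cdot H=m_cm_{\bar c}$. Comparing zeros gives $c=z$ and $H\cdot H\equiv1$. Thus $|h(0)|=1$, and $h$ is constant by remark \ref{maximum}.
\end{proof}

To evaluate \eqref{schur} at a second point, we need a replacement for the quaternionic formula for $f*g(q)$.

\begin{lemma}\label{product}
Let $I,J\in\Jc$, let $T=[\mu,\nu]_I$ and let
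$$D=\frac{|\mu|^2}4(I+J)^\top(I+J)+\frac{|\nu|^2}4(I-J)^\top(I-J).$$
There exist an orthogonal operator $U$ on $\A$ and $K\in\Jc$ such that
$$\pi_J(TX)=D^{1/2}U\pi_KX\qquad\text{for all }X\in\A_\cc.$$
If $I,J\in\s$, then $D$ is a scalar.
\end{lemma}

\begin{proof}
Write $\mu_J=Re(\mu)+Im(\mu)J$, and similarly for $\nu$. The restriction of $\pi_JT$ to $\A$ is
$$M=\mu_JC+\nu_JS,\qquad\text{where }C=\tfrac12(1-JI),\quad S=\tfrac12(1+JI).$$
We compute
\begin{align*}
4CC^\top&=2-IJ-JI=(I+J)^\top(I+J),\\
4SS^\top&=2+IJ+JI=(I-J)^\top(I-J),\\
4CS^\top&=-4SC^\top=IJ-JI.
\end{align*}
The operator $IJ+JI$ commutes with $J$, while $IJ-JI$ anticommutes with $J$. Hence the mixed terms in $MM^\top$ add up to $(\mu_J\nu_J-\nu_J\mu_J)CS^\top=0$. It follows that $MM^\top=D$ and that $D$ commutes with $J$. Take a polar decomposition $M=D^{1/2}U$ with $U$ orthogonal, and set $K=U^{-1}JU$. Then
$$\pi_J(T(u+iv))=Mu+JMv=D^{1/2}(Uu+JUv)=D^{1/2}U(u+Kv).$$
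The last assertion follows from \eqref{clifford}.
\end{proof}

Let us call $P,Q\in\Bh$ \emph{separated} if they lie over different points or if $P-Q$ is invertible. Distinct points of $\B$ are separated.

\begin{proposition}\label{step}
Let $P=x+yI$ and $Q=x'+y'J$ in $\Bh$ lie over $z$ and $w$, and let $s,t\in\B$. With $a,b$ as in \eqref{ab} and $J'=R_{s,t}JR_{s,t}^{-1}$, set
\begin{equation}\label{D}
D=a^2+\frac{b^2-a^2}4(I-J')^\top(I-J').
\end{equation}
There exist an orthogonal operator $U$ and a point $\widetilde Q\in\Bh$ over $w$ such that, for all $f,h\in\Sc$ related by \eqref{schur},
\begin{equation}\label{transfer}
f(Q)=t\iff D^{1/2}Uh(\widetilde Q)=\Phi_s(t).
\end{equation}
If $P,Q$ are separated and some $f\in\Sc$ has $f(P)=s$, $f(Q)=t$, then $D$ is invertible.
\end{proposition}

\begin{proof}
By lemma \ref{translation}, $f(Q)=t$ if and only if $\pi_{J'}(B_P(w)H(w))=\Phi_s(t)$. Apply lemma \ref{product} to $I,J'$ and $T=B_P(w)$, for which $|\mu|=a$ and $|\nu|=b$. The resulting operator $D$ equals \eqref{D}, and \eqref{transfer} holds with $\widetilde Q=x'+y'K$.

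If $z\neq w$, then $D\geq a^2>0$. If $z=w$ and $P,Q$ are separated, then $y>0$, whence $b>0$, and $W_I\cap W_J=0$. By lemma \ref{translation}, the invertible map $(d\Phi_s)_{F(z)}$ sends $W_I$ onto $W_I$ and $W_J$ onto $W_{J'}$. Thus $W_I\cap W_{J'}=0$, so that $I-J'$ and $D$ are invertible.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of theorem \ref{main}]
As $h$ ranges over $\Sc$, the value $h(\widetilde Q)$ ranges over $\overline\B$. By propositions \ref{onepoint} and \ref{step}, $f$ exists if and only if $\Phi_s(t)$ belongs to $D^{1/2}\overline\B$. This compact convex set has support function $v\mapsto\langle Dv,v\rangle^{1/2}$, and $4\langle Dv,v\rangle$ is the right-hand side of \eqref{maineq}. The first assertion is proven.

Suppose that $f$ exists. Then $D$ is invertible, and \eqref{transfer} reads $h(\widetilde Q)=\gamma$ with $\gamma=U^{-1}D^{-1/2}\Phi_s(t)$. Since $\langle\Phi_s(t),v\rangle=\langle U\gamma,D^{1/2}v\rangle$, equality holds in \eqref{maineq} for some $v\neq0$ if and only if $|\gamma|=1$. In that case $h\equiv\gamma$ by remark \ref{maximum}, so $f$ is unique and it is a regular M\"obius transformation. If $|\gamma|<1$, then proposition \ref{onepoint} provides infinitely many $h\in\Sc$ with $h(\widetilde Q)=\gamma$, and none of them is a unimodular constant.
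\end{proof}

\begin{corollary}
Theorem \ref{BSthm} holds for $\A=\oo$.
\end{corollary}

\begin{proof}
Write $F$ as in \eqref{schur}, with $P=p$ and $s=f(p)$. Comparing values on $(-1,1)$, we see that $\tilde f$ and $(q-p)^{-*}*\tilde f$ have stem functions $TH$, where $T(\zeta)$ is respectively
$$B_p(\zeta)\qquad\text{and}\qquad[(1-\bar z\zeta)^{-1},(1-z\zeta)^{-1}]_I.$$
By lemma \ref{product}, each left-hand side of \eqref{BSeq} has the form $c\,|\pi_KH(w)|$, where the scalar $c$ does not depend on $h$. Taking $h\equiv1$ shows that $c$ is the corresponding right-hand side. By the formula for $D$, it vanishes only in the first case at $q=p$. Finally, $|\pi_KH(w)|$ equals $1$ if $f$ is a regular M\"obius transformation and is less than $1$ otherwise.
\end{proof}


\section{Applications to rigidity and to the Poincar\'e distance}\label{secappl}

The uniqueness statement in theorem \ref{main} immediately extends the fixed point theorem of \cite{BS} to the octonions.

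\begin{corollary}
A regular self-map of $\B$ that agrees with a regular M\"obius transformation at two distinct points coincides with it. In particular, only the identity has two fixed points in $\B$.
\end{corollary}

Next, we determine how far apart $f(p)$ and $f(q)$ can be. We keep the notation \eqref{ab}.

\begin{theorem}\label{distance}
Let $p,q,s\in\B$ with $p\neq q$, and let $0\leq\varrho<1$. A regular $f:\B\to\B$ with $f(p)=s$ and $\rho(f(p),f(q))=\varrho$ exists if and only if
\begin{equation}\label{disteq}
\varrho^2\leq a^2+(b^2-a^2)\sin^2\beta,\qquad\text{where }\beta=\min\Big\{\alpha+\arcsin(|s|\varrho),\frac\pi2\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\varrho>0$. Suppose that $f$ exists, write it as in \eqref{schur} with $P=p$, and set $t=f(q)$. Let $v=\Phi_s(t)/\varrho$, a unit vector, and let $2\beta'\in[0,\pi]$ be the angle between $Iv$ and $J'v$. By \eqref{transfer},
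\begin{equation}\label{refined}
\varrho^2=\langle Uh(\widetilde Q),D^{1/2}v\rangle^2\leq\|H(w)\|^2\big(a^2+(b^2-a^2)\sin^2\beta'\big).
\end{equation}
We claim that $\beta'\leq\beta$. By \eqref{rotation}, $R_{s,t}=e^{2\phi A}$, where $A$ is a quarter turn on $E$ and zero on $E^\perp$, and $0\leq\phi<\frac\pi2$. Computing in $E\cong\cc$,
$$\sin\phi=\frac{|Im(\bar s(t-s))|}{|1-\bar st|}\leq|s|\varrho.$$
Write $J$ in blocks with respect to $E\oplus E^\perp$. The block $J_{11}$ is a skew-symmetric operator on a plane, so it commutes with $A$. Therefore
$$AJ-JA=\begin{bmatrix}0&AJ_{12}\\-J_{21}A&0\end{bmatrix}$$
has norm at most $1$. It follows that the curve $\theta\mapsto e^{\theta A}Je^{-\theta A}v$ on the unit sphere has speed at most $1$, and that the angle between $Jv$ and $J'v$ is at most $2\phi$. The angle between $Iv$ and $Jv$ is $2\alpha$. Thus $\beta'\leq\alpha+\phi$, which proves the claim and \eqref{disteq}.

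Conversely, assume \eqref{disteq}. Choose $I_1\in\s$, orthogonal to $I$, such that $J=I\cos2\alpha+I_1\sin2\alpha$. The operator $K=L_IL_{I_1}$ belongs to $\Jc$ and anticommutes with $I$ and $J$. Moreover, $J=e^{2\alpha K}I$ as operators. Write $s=|s|\xi$ with $|\xi|=1$. The planes
$$E=\mathrm{span}(\xi,K\xi),\qquad E'=\mathrm{span}(I\xi,I_1\xi)$$
are orthogonal to each other; they are preserved by $K$ and exchanged by $I$ and by $J$. Identify $E$ with $\cc$ through the basis $\xi,K\xi$.

Since $0\leq\beta-\alpha\leq\arcsin(|s|\varrho)$, there exists $u\in E$ with $|u|=\varrho$ and $\arg(1+|s|u)=\beta-\alpha$. Let $t=\Phi_{-s}(u)$. In $E$ we have $1-\bar st=(1-|s|^2)/(1+|s|u)$, so $R_{s,t}$ equals $e^{2(\beta-\alpha)K}$ on $E$ and the identity on $E'$. Checking on $E$ and $E'$ separately, we find
$$J'=e^{2(\beta-\alpha)K}J=e^{2\beta K}I\qquad\text{on }E\oplus E'.$$
Hence $D$ acts on $E\oplus E'$ as the scalar $a^2+(b^2-a^2)\sin^2\beta$. By \eqref{disteq}, $\Phi_s(t)=u$ belongs to $D^{1/2}\overline\B$. Thus there is a regular self-map with $f(p)=s$ and $f(q)=t$.
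\end{proof}

Letting $q$ tend to $p$, we obtain the optimal estimate for the real differential. For $s=0$ it reduces to the Riemannian metric of \cite{AS}.

\begin{theorem}\label{differential}
Let $p=x+yI$ and $s$ be points of $\B$, with $y\geq0$. Let $v=v_1+v_2\neq0$, with $v_1\in\cc_I$ and $v_2\perp\cc_I$. Among the regular $f:\B\to\B$ with $f(p)=s$, the maximum of $|df_p(v)|/(1-|s|^2)$ is the positive solution $\lambda$ of
\begin{equation}\label{diffeq}
\lambda^2=\frac{|v_1|^2}{(1-|p|^2)^2}+\frac{(|v_2|+2y|s|\lambda)^2}{|1-p^2|^2}.
\end{equation}
It is attained only by regular M\"obius transformations.
\end{theorem}

\begin{proof}
Let $\Gamma(\lambda)$ denote the right-hand side of \eqref{diffeq}. We have $\Gamma(0)>0$ and
\begin{equation}\label{pythagoras}
|1-p^2|^2=(1-|p|^2)^2+4y^2.
\end{equation}
Hence the quadratic polynomial $\tau^2-\Gamma(\tau)$ has exactly one positive root $\lambda$; it is negative on $[0,\lambda)$ and positive on $(\lambda,+\infty)$. Let $q=p+\varepsilon v$, with $\varepsilon\to0^+$. If $y>0$, then
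$$a=\frac{\varepsilon|v_1|}{1-|p|^2}+o(\varepsilon),\qquad\alpha=\frac{\varepsilon|v_2|}{2y}+o(\varepsilon),\qquad b\to\frac{2y}{|1-p^2|}.$$
If $y=0$, then $a=b=\varepsilon|v|/(1-|p|^2)+o(\varepsilon)$. In either case, for $\varrho=\varepsilon\tau+o(\varepsilon)$, the right-hand side of the inequality \eqref{disteq} is $\varepsilon^2\Gamma(\tau)+o(\varepsilon^2)$.

Given $f$, we have $\rho(s,f(q))=\varepsilon\tau+o(\varepsilon)$ with $\tau=|df_p(v)|/(1-|s|^2)$. Inequality \eqref{refined}, together with $\beta'\leq\beta$, gives $\tau^2\leq\|H(z)\|^2\,\Gamma(\tau)$. Thus $\tau\leq\lambda$. Equality forces $\|H(z)\|=1$, so that $f$ is a regular M\"obius transformation.

Now let $0<\tau<\lambda$. For small $\varepsilon$, theorem \ref{distance} provides $f_\varepsilon\in\Sc$ with $f_\varepsilon(p)=s$ and $\rho(s,f_\varepsilon(p+\varepsilon v))=\varepsilon\tau$. By the Cauchy estimates for stem functions, the Taylor coefficients of the elements of $\Sc$ are bounded by $1$. Hence $\{f\in\Sc\ |\ f(p)=s\}$ is compact for $C^1$ convergence on compact subsets of $\B$. A limit point $f$ of $f_\varepsilon$ satisfies $|df_p(v)|=(1-|s|^2)\tau$. Letting $\tau\to\lambda$ and using compactness again, we see that $\lambda$ is attained.
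\end{proof}

We have $df_p(1)=\partial_cf(p)$. Moreover, $f(x+yJ)-yJ\partial_sf(p)$ does not depend on $J\in\s$, so $df_p(v)=v\,\partial_sf(p)$ for $v\perp\cc_I$. Solving \eqref{diffeq} in these two cases gives bounds that involve no value of $f$ other than $f(p)$.

\begin{corollary}
If $f:\B\to\B$ is regular and $p\in\B$, then
\begin{align*}
\frac{|\partial_cf(p)|}{1-|f(p)|^2}&\leq\frac1{1-|p|^2}\cdot\frac{|1-p^2|}{\sqrt{|1-p^2|^2-4|Im(p)|^2|f(p)|^2}},\\
\frac{|\partial_sf(p)|}{1-|f(p)|^2}&\leq\frac1{|1-p^2|-2|Im(p)||f(p)|}\qquad(p\notin\rr).
\end{align*}
Each bound is attained for every choice of $p$ and of $f(p)$.
\end{corollary}

It remains to let $|s|$ tend to $1$.

\begin{proof}[Proof of theorem \ref{metric}]
The root of \eqref{diffeq} is a continuous nondecreasing function of $|s|\in[0,1]$. By \eqref{pythagoras}, for $|s|=1$ the equation becomes
$$(1-|p|^2)^2\lambda^2-4y|v_2|\lambda-|v_2|^2-\frac{|1-p^2|^2|v_1|^2}{(1-|p|^2)^2}=0.$$
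Its positive root is $(2y|v_2|+|1-p^2||v|)/(1-|p|^2)^2$. Since $|pv-vp|=2y|v_2|$, this proves \eqref{supdiff}. The ratio of this root to the Poincar\'e length $|v|/(1-|p|^2)$ is largest when $v_1=0$, where it equals
$$\frac{|1-p^2|+2y}{1-|p|^2}=\cosh\delta(p,\bar p)+\sinh\delta(p,\bar p).$$

We turn to \eqref{supdist}. By \eqref{disteq}, every attainable $\varrho$ is at most $b$. If $\cos\alpha<b$, then $\varrho=b$ satisfies \eqref{disteq} for $|s|$ close to $1$, which settles the second case. Suppose $\cos\alpha\geq b$, and write $\varrho=\sin\psi$ with $0\leq\psi<\frac\pi2$. For $\varrho\leq b$ we have $\alpha+\psi\leq\frac\pi2$. Therefore the inequality
$$\sin^2\psi\leq a^2+(b^2-a^2)\sin^2(\alpha+\psi)$$
is necessary for $\varrho$ to be attained with some $s\in\B$, and it is sufficient when strict. In terms of $\tau=\tan\psi=\sinh\delta(f(p),f(q))$, it reads
$$\tau^2\leq\frac{a^2}{1-a^2}+\kappa(\sin\alpha+\tau\cos\alpha)^2.$$
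This is strict at $\tau=0$, because $p\neq q$. As $\kappa<1$, the supremum is the positive root
$$\frac{\kappa\sin\alpha\cos\alpha+\sqrt d}{1-\kappa\cos^2\alpha},\qquad d=\kappa\sin^2\alpha+(1-\kappa\cos^2\alpha)\frac{a^2}{1-a^2}.$$
Finally, $|p-q|^2=|z-w|^2\cos^2\alpha+|\bar z-w|^2\sin^2\alpha$. Dividing by $(1-|p|^2)(1-|q|^2)$, we get
$$\sinh^2\delta(p,q)=\frac{a^2}{1-a^2}\cos^2\alpha+\frac{b^2}{1-b^2}\sin^2\alpha,$$
whence $d=(1-\kappa)\sinh^2\delta(p,q)$.
\end{proof}


\section{Interpolation at several points}\label{secNP}

Let $p_j=x_j+y_jI_j$, for $1\leq j\leq N$, be distinct points of $\B$ lying over $z_j$, and let $s_j\in\A$. We look for the functions $f\in\Sc$ such that
\begin{equation}\label{problem}
f(p_j)=s_j\qquad(1\leq j\leq N).
\end{equation}
The quaternionic criterion does not carry over to the octonions.

\begin{remark}\label{naive}
Write $\oo=\hh\oplus\hh\ell$, so that $(u\ell)(v\ell)=-\bar vu$ for $u,v\in\hh$. Take $f(q)=q\ell$, $p_1=yI$ and $p_2=yJ$, where $0<y<1$ and $I,J\in\s\cap\hh$ are orthogonal. The values $s_j=f(p_j)$ satisfy $s_1\bar s_2=y^2IJ$, so the matrix \eqref{ABCSmatrix} is unambiguously defined and quaternionic. Its diagonal entries equal $1$. Its upper right entry solves $X+y^2IXJ=1-y^2IJ$, whence $X=(1+y^4-2y^2IJ)/(1-y^4)$. Since $|X|>1$, the matrix is not positive semidefinite.
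\end{remark}

Let $Z=\{z_1,\bar z_1,\ldots,z_N,\bar z_N\}$, without repetitions. We call the data \emph{consistent} if there exists $c:Z\to\A_\cc$ such that
$$c(\bar z)=c(z)^\sharp\quad(z\in Z),\qquad\pi_{I_j}c(z_j)=s_j\quad(1\leq j\leq N).$$
This is necessary for \eqref{problem} to be solvable, as the choice $c=F$ shows. If $p_j$ is the only node over $z_j$, we can take $c(z_j)=s_j$. Two nodes over the same point determine exactly one value of $c$, because $I_j-I_l$ is invertible. Thus consistency is a restriction only when three nodes lie on one sphere. We assume it from now on.

A non-real node that is alone on its sphere determines $F(z_j)$ only modulo $W_{I_j}$. Let $p_1,\ldots,p_r$ be the nodes of this kind. We remove the ambiguity by a product of Blaschke factors. Set $\Theta_0=1$ and, for $1\leq j\leq r$, define $K_j\in\Jc$ and $\Theta_j$ by
$$W_{K_j}=\Theta_{j-1}(z_j)W_{I_j},\qquad\Theta_j=B_{x_j+y_jK_j}^\top\,\Theta_{j-1}.$$
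By \eqref{conformal}, $\Theta_{j-1}^\top\Theta_{j-1}=\prod_{l<j}m_{z_l}m_{\bar z_l}$ is a scalar function that does not vanish at $z_j$. Hence $K_j$ exists, by remark \ref{isotropic}. With $\Theta=\Theta_r$ and $\omega(z)=\Theta(z)c(z)$, we define
\begin{equation}\label{pickmatrix}
\Pick=\left[\frac{1-L_{\omega(z)}L_{\omega(z')}^\dagger}{1-z\overline{z'}}\right]_{z,z'\in Z},
\end{equation}
a Hermitian matrix with complex blocks of size $n$.

We will use the classical matrix-valued Nevanlinna-Pick theorem, for which we refer to \cite{AM}.

\begin{theorem}\label{matrixNP}
Let $Z\subset\Delta$ be finite and let $A_z$, for $z\in Z$, be complex $n\times n$ matrices. There exists a holomorphic matrix function $\Psi$ on $\Delta$, of operator norm at most $1$ and with $\Psi(z)=A_z$ on $Z$, if and only if the matrix $\big[(1-A_zA_{z'}^\dagger)/(1-z\overline{z'})\big]_{z,z'\in Z}$ is positive semidefinite.
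\end{theorem}

To return from matrices to $\A_\cc$, we use a contractive projection. Projections of this kind onto spin factors are well known (see, e.g., \cite{ES}); the case we need has a short proof.

\begin{lemma}\label{projection}
For an operator $T$ on $\A_\cc$, define $\Pi T\in\A_\cc$ by requiring $(\Pi T)\cdot Y=\frac1n\mathrm{tr}(L_Y^\top T)$ for all $Y\in\A_\cc$. Then $\Pi L_X=X$, and $\|\Pi T\|$ does not exceed the operator norm of $T$.
\end{lemma}

\begin{proof}
The first assertion follows by taking traces in \eqref{clifford}. For the second, we may assume $\Pi T=\sigma\xi+i\tau\eta$ as in lemma \ref{norm}. For $Y=\xi-i\eta$ we have $\|\Pi T\|=(\Pi T)\cdot Y$. The singular values of $L_Y$ are $2$ and $0$, each repeated $n/2$ times. Hence $L_Y^\top$ has trace norm $n$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{NPintro}]
We have $\Theta^\top\Theta=\Theta\Theta^\top=m$, where $m=\prod_{j\leq r}m_{z_j}m_{\bar z_j}$ has simple zeros. For $j\leq r$, the only factor of $\Theta$ that is singular at $z_j$ is the $j$th, and its kernel is $W_{K_j}$. Thus $\ker\Theta(z_j)=W_{I_j}$ and $\ker\Theta(\bar z_j)=W_{-I_j}$. At the remaining points of $Z$ the operator $\Theta$ is invertible, and \eqref{problem} prescribes $F=c$ there. Therefore a regular $f$ satisfies \eqref{problem} if and only if $G=\Theta F$ satisfies
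\begin{equation}\label{reduced}
G(z)=\omega(z)\qquad(z\in Z).
\end{equation}
Every stem function $G$ satisfying \eqref{reduced} arises in this way. Indeed, $\Theta^\top G=mc$ on $Z$, so $F=\Theta^\top G/m$ is a stem function. By lemma \ref{division}, $\sup\|G\|=\sup\|F\|$. Hence the solutions $f\in\Sc$ of \eqref{problem} correspond bijectively to the solutions $g\in\Sc$ of \eqref{reduced}.

If such a $g$ exists, then theorem \ref{matrixNP} applied to $\Psi=L_G$ gives $\Pick\geq0$. Conversely, if $\Pick\geq0$, let $\Psi$ be a contractive holomorphic function with $\Psi=L_\omega$ on $Z$. By lemma \ref{projection}, and since $\sharp$ preserves $\|\cdot\|$ and $\omega(\bar z)=\omega(z)^\sharp$,
$$G(\zeta)=\tfrac12\big(\Pi\Psi(\zeta)+(\Pi\Psi(\bar\zeta))^\sharp\big)$$
is a stem function with $\|G\|\leq1$ that satisfies \eqref{reduced}.

If $\Pick$ is positive definite, it remains so when the $s_j$ and $c$ are multiplied by $1+\varepsilon$, for small $\varepsilon>0$. Hence \eqref{problem} has a solution with $\sup|f|<1$. Adding small multiples of the real polynomial $\prod_{z\in Z}(\zeta-z)$ to its stem function yields infinitely many solutions.

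Finally, let $\Pick\geq0$ be singular and let $(Y_z)_{z\in Z}\neq0$ lie in its kernel. Let $g\in\Sc$ solve \eqref{reduced} and let $\zeta\in\Delta\setminus Z$. The matrix of theorem \ref{matrixNP} for $L_G$ on $Z\cup\{\zeta\}$ is positive semidefinite. Its quadratic form vanishes at $((Y_z),0)$, so this vector lies in its kernel. The row indexed by $\zeta$ gives
$$L_{G(\zeta)}V(\zeta)=\sum_{z\in Z}\frac{Y_z}{1-\zeta\bar z},\qquad\text{where }V(\zeta)=\sum_{z\in Z}\frac{L_{\omega(z)}^\dagger Y_z}{1-\zeta\bar z}.$$
The first sum is not identically zero, so the rational function $V$ has finitely many zeros. If $g_1,g_2$ are two solutions, it follows that left multiplication by $g_1(x)-g_2(x)\in\A$ is singular for all but finitely many $x\in(-1,1)$. As $\A$ is a division algebra, $g_1=g_2$.
\end{proof}

We conclude by describing all solutions. For consistent data, the nodes on a sphere beyond the first two are redundant and can be discarded.

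\begin{theorem}
Suppose that \eqref{problem} has a solution in $\Sc$ and that no three nodes lie on one sphere. There exist $0\leq k\leq N$, $Q_1,\ldots,Q_k\in\Bh$ and $\gamma_1,\ldots,\gamma_k\in\B$ such that the solutions are exactly the functions with stem function
$$F=\Phi_{-\gamma_1}\big(B_{Q_1}\Phi_{-\gamma_2}\big(B_{Q_2}\cdots\Phi_{-\gamma_k}(B_{Q_k}H)\cdots\big)\big).$$
Here either $k=N$ and $h$ ranges over $\Sc$, or $k<N$ and $h$ is a fixed unimodular constant. The latter case occurs if and only if $\Pick$ is singular.
\end{theorem}

\begin{proof}
We argue by induction on $N$, the case $N=0$ being trivial. We allow pairwise separated nodes $P_j=x_j+y_jI_j\in\Bh$, no three of which lie over the same point.

If $|s_1|=1$, the only solution is the constant $s_1$, and $k=0$. Otherwise all $s_j$ lie in $\B$, by remark \ref{maximum}. Set $Q_1=P_1$ and $\gamma_1=s_1$. By propositions \ref{onepoint} and \ref{step}, the solutions are given by $F=\Phi_{-s_1}(B_{P_1}H)$, where $h\in\Sc$ solves a problem with $N-1$ nodes:
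$$h(\widetilde P_j)=U_j^{-1}D_j^{-1/2}\Phi_{s_1}(s_j)\qquad(2\leq j\leq N).$$
Each $\widetilde P_j=x_j+y_j\widetilde I_j$ lies over $z_j$. It remains to check that the new nodes are separated. Suppose $z_j=z_l=w$, with $2\leq j<l$. Then $w$ is not real, $w\neq z_1$ and $W_{I_j}\cap W_{I_l}=0$. In particular, $B_{P_1}(w)$ is invertible. Fix a solution $f$. By lemmas \ref{translation} and \ref{product}, and since $D_j,D_l$ are invertible, the isomorphism
$$B_{P_1}(w)^{-1}(d\Phi_{s_1})_{F(w)}$$
maps $W_{I_j}$ onto $W_{\widetilde I_j}$ and $W_{I_l}$ onto $W_{\widetilde I_l}$. Hence $W_{\widetilde I_j}\cap W_{\widetilde I_l}=0$, and the induction applies. The last assertion follows from theorem \ref{NPintro}.
\end{proof}


\end{document}
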